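\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Deterministic Approximate Counting of Matroid Bases\\ by Deletion and Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Anari, Oveis Gharan, and Vinzant that, for any matroid $M$ of rank $r$ given by an independence oracle, one can compute in deterministic polynomial time a number $\beta$ such that the number of bases of $M$ lies between $\max\{2^{-O(r)}\beta,\sqrt\beta\}$ and $\beta$. Earlier proofs go through log-concavity of the basis generating polynomial. Ours is a one-page induction by deletion and contraction, and its two ingredients are the symmetric exchange of one pair of elements and the concavity of the logarithm.

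We also reprove their theorems on common bases of two matroids, with and without weights, again using no log-concave polynomials. Here we combine the same exchange step with a second-derivative argument that OpenAI recently introduced for perfect matchings. This extends the Bethe lower bound of Schrijver and Gurvits to any two matroids, and lowers the bound on the gap of the convex program from $e^{3r}$ to $e^{2r}$.
\end{abstract}

\section{Introduction}

A convex program that counts a family of sets has to infer the number of vertices of a polytope from a single point inside it. If that point is spread over many coordinates, one hopes that the vertices are numerous. For general polytopes they need not be, but for matroids Anari, Oveis Gharan, and Vinzant \cite{AOV18} showed that they are, as an application of log-concave polynomials. In this paper we derive the same conclusion directly from basis exchange.

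A matroid $M$ on $[n]=\{1,\dots,n\}$ is a nonempty family of subsets, called \emph{independent}, which is closed under taking subsets, and in which any independent set can be enlarged by some element of any larger one. The maximal independent sets are the \emph{bases}. They all have the same size $r$, the \emph{rank}, and we write $\cB_M$ for the family they form. An algorithm sees $M$ through an \emph{independence oracle}, which says whether a given set is independent. The problem is to estimate $|\cB_M|$ deterministically, and more generally $|\cB_M\cap\cB_N|$ for two matroids $M$ and $N$.

\subsection{Previous Work}

Azar, Broder, and Frieze \cite{ABF94} proved that a deterministic algorithm making polynomially many queries can be forced to miss $|\cB_M|$ by a factor of $2^{\Omega(n/\log^2 n)}$. The $2^{O(r)}$-approximation of \cite{AOV18} nearly matches this. Randomized algorithms do much better: there are fully polynomial approximation schemes for bases \cite{ALOV19} and, very recently, for common bases \cite{CL26,Ope26b}.

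For one matroid, the analysis in \cite{AOV18} has three stages. First, the polynomial $\sum_{B\in\cB_M}\prod_{i\in B}z_i$ is shown to be log-concave, using combinatorial Hodge theory \cite{AHK18,HW17}. Second, the entropy of a distribution with a log-concave generating polynomial is bounded below in terms of its marginals. Third, maximum entropy duality and a limiting argument produce such a distribution at every point of the base polytope. Hodge theory was later replaced by an induction on the signatures of Hessians \cite{ALOV19,BH20}. The three stages with this replacement form the simplest earlier proof that we know of. For two matroids, \cite{AOV18} adds a capacity inequality for completely log-concave polynomials.

Our argument for one matroid is closest to the swap rounding of Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ09}, whose basic step we borrow; see Remark~\ref{rem:swap}. It also recalls the induction of Feder and Mihail \cite{FM92}, who couple the bases containing an element with those avoiding it when the matroid is balanced.

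Our argument for two matroids follows OpenAI's proof \cite{Ope26a} of the perfect matching conjecture posed in \cite{AOV18}. The method of examining the point where an entropy inequality is worst, and comparing a covariance trace there with the dimension of a face, is due to that paper. Bansal, Li, Singh, and Xu \cite{BLSX26} use related curvature and dimension estimates to maximize determinants and other polynomials under a matroid constraint.

\subsection{Our Results}

Our main contribution is a new proof of the main theorem of \cite{AOV18}.

\begin{theorem}[\cite{AOV18}]\label{thm:main}
There is a deterministic polynomial time algorithm which, given an independence oracle for a matroid $M$ of rank $r$ on $[n]$, returns a number $\beta$ with
\[
\max\{2^{-O(r)}\beta,\sqrt\beta\}\le|\cB_M|\le\beta .
\]
\end{theorem}

We also give new proofs of its two companions.

\begin{theorem}[\cite{AOV18}]\label{thm:two}
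There is a deterministic polynomial time algorithm which, given independence oracles for matroids $M,N$ of rank $r$ on $[n]$, returns a number $\beta$ with
\[
2^{-O(r)}\beta\le|\cB_M\cap\cB_N|\le\beta .
\]
\end{theorem}

\begin{theorem}[\cite{AOV18}]\label{thm:weighted}
Given in addition weights $\lambda_1,\dots,\lambda_n\ge0$, the conclusion of Theorem~\ref{thm:two} holds with $\sum_{B\in\cB_M\cap\cB_N}\prod_{i\in B}\lambda_i$ in place of $|\cB_M\cap\cB_N|$.
\end{theorem}

Apart from numerical rounding, our factor in Theorem~\ref{thm:main} is $e^r$, as in \cite{AOV18}. In Theorems~\ref{thm:two} and~\ref{thm:weighted} it is $e^{2r}$, where the analysis in \cite{AOV18} gives $e^{3r}$.

\subsection{Techniques}

Let $\cP_M$ be the convex hull of the indicator vectors of the bases of $M$, and put
\[
h(p)=\sum_{i=1}^n p_i\log\frac1{p_i}.
\]
Theorem~\ref{thm:main} comes down to the inequality $h(p)\le\log|\cB_M|$ for $p\in\cP_M$. To prove it by induction, one would like to write $p$ as the mean of a random basis and condition on whether this basis contains an element $k$. The difficulty is that the two conditional means can be far apart, and then much of $h$ is lost. Negative correlation would keep them close, but a uniformly random basis need not have this property.

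However, the inequality is about $p$ alone, so we may change the distribution as long as we keep its mean. After one symmetric exchange, the two conditional means differ by moving just one unit of mass. The loss in $h$ is then at most the entropy of the coin that decides whether $k$ is chosen, and this is exactly what is regained by adding the numbers of bases with and without $k$.

For two matroids, the same exchange shows that faces of $\cP_M\cap\cP_N$ have large dimension. This is all that the method of \cite{Ope26a} needs to know about the polytope.

\subsection{Algorithmic Framework}

The algorithm is that of \cite{AOV18}. For a nonempty family $\cB$ of $r$-element subsets of $[n]$, let $\cP_\cB$ be the convex hull of their indicator vectors, and let
\begin{equation}\label{eq:program}
\tau=\max\{h(p)+h(1-p)\mid p\in\cP_\cB\},
\end{equation}
where $1-p$ is taken coordinatewise. The estimate for $|\cB|$ is $e^\tau$. A uniformly random member of $\cB$ has entropy $\log|\cB|$, and its vector of marginals lies in $\cP_\cB$. So subadditivity of entropy (Fact~\ref{fact:sub}) gives
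\begin{equation}\label{eq:upper}
\log|\cB|\le\tau .
\end{equation}
Moreover $(1-x)\log\frac1{1-x}\le x$ on $[0,1]$, so that
\begin{equation}\label{eq:r}
h(1-p)\le\sum_{i=1}^n p_i=r\qquad\text{for all }p\in\cP_\cB .
\end{equation}
What remains is to bound $\tau$ from above in terms of $|\cB|$.

\subsection{Organization}

Section~\ref{sec:prelim} collects textbook facts. Section~\ref{sec:induction} contains the induction, and Section~\ref{sec:one} deduces Theorem~\ref{thm:main} from it. Sections~\ref{sec:two} and~\ref{sec:weighted} prove Theorems~\ref{thm:two} and~\ref{thm:weighted}; they are not needed for Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $0\log\frac10=0$, and $x_+=\max\{x,0\}$. The indicator vector of a set $B$ is $\one_B$, and $\one_k$ is the $k$-th unit vector. We shorten $(A\setminus\{k\})\cup\{j\}$ to $A-k+j$. The \emph{marginals} of a distribution $\mu$ on subsets of $[n]$ are the entries of $\E_{B\sim\mu}[\one_B]$. Thus $\cP_\cB$ is the set of marginal vectors of distributions on $\cB$.

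\subsection{Matroids}

The complements of the bases of $M$ are the bases of the \emph{dual} matroid $M^*$. Suppose that $k$ lies in some but not all bases. Then the bases avoiding $k$ are the bases of the \emph{deletion} $M\setminus k$, and the bases containing $k$, with $k$ removed, are the bases of the \emph{contraction} $M/k$. Both are matroids on $[n]\setminus\{k\}$. Linear functions can be optimized over $\cP_M$ by the greedy algorithm. See \cite{Sch03} for these facts.

\begin{fact}[Symmetric exchange \cite{Bru69}]\label{fact:exchange}
If $A,B$ are bases and $k\in A\setminus B$, then there is $j\in B\setminus A$ such that $A-k+j$ and $B-j+k$ are both bases.
\end{fact}

\begin{proof}
Let $C$ be the unique circuit in $B+k$. The element $k$ is spanned by $C-k$ but not by $A-k$, so some $j\in C-k$ is not spanned by $A-k$. Then $j\in B\setminus A$ and $A-k+j$ is a basis. Since $j\in C$, so is $B-j+k$.
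\end{proof}

The next fact is used only for two matroids.

\begin{fact}[Edmonds; see {\cite[Chapter 41]{Sch03}}]\label{fact:edmonds}
If $\cB=\cB_M\cap\cB_N$, then $\cP_\cB=\cP_M\cap\cP_N$. Given independence oracles, one can decide whether this polytope is empty, and optimize linear functions over it, in deterministic polynomial time.
\end{fact}

\subsection{Entropy and Convex Programs}

The entropy of a distribution is $\cH(\mu)=\sum_B\mu(B)\log\frac1{\mu(B)}$.

\begin{fact}[Subadditivity; see \cite{CT06}]\label{fact:sub}
If $\mu$ has marginals $p$, then $\cH(\mu)\le h(p)+h(1-p)$.
\end{fact}

As in \cite{AOV18}, the program \eqref{eq:program} is solved by the ellipsoid method.

\begin{fact}[{\cite[Chapters 4 and 6]{GLS88}}]\label{fact:ellipsoid}
Let $\cP\subseteq\R^n$ be a nonempty polytope with $0/1$ vertices, given by a linear optimization oracle. Let $f:\R^n\to\R$ be concave and computable to any number of bits in polynomial time. Then $\max_\cP f$ can be computed to additive error $\epsilon$, deterministically, in time polynomial in the input size and $\log(1/\epsilon)$.
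\end{fact}

To apply this to \eqref{eq:program}, replace $x\log\frac1x$ for $x<\delta$ by its tangent line at $\delta$. The objective becomes concave on all of $\R^n$, and changes by at most $2n\delta$ on $[0,1]^n$. So $\tau$ can be computed to additive error $\epsilon$ in time polynomial in $n$ and $\log(1/\epsilon)$. The same applies if a linear term is added to the objective.

\section{Entropy Under Deletion and Contraction}\label{sec:induction}

In this section we prove the inequality for which \cite{AOV18} uses log-concavity.

\begin{theorem}\label{thm:entropy}
For every matroid $M$ and every $p\in\cP_M$, we have $h(p)\le\log|\cB_M|$.
\end{theorem}

We first split $p$ into two points that are close to each other.

\begin{lemma}\label{lem:split}
Let $p\in\cP_M$, and suppose that $t=p_k$ lies in $(0,1)$. Then $p=ta+(1-t)b$ for some $a,b\in\cP_M$ with $a_k=1$, $b_k=0$, and
\[
\sum_i(a_i-b_i)_+=\sum_i(b_i-a_i)_+=1 .
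\]
\end{lemma}

\begin{proof}
Take any distribution on bases with marginals $p$. Draw $A$ from it conditioned on containing $k$, and independently draw $B$ from it conditioned on avoiding $k$. Then $p=\E[t\one_A+(1-t)\one_B]$. For each pair $(A,B)$ choose $j=j(A,B)$ as in Fact~\ref{fact:exchange}, and set
\[
a=\E\bigl[t\one_A+(1-t)\one_{B-j+k}\bigr],
\qquad
b=\E\bigl[t\one_{A-k+j}+(1-t)\one_B\bigr].
\]
The point $a$ is an average of bases containing $k$, and $b$ is an average of bases avoiding $k$. With $v=\one_k-\E[\one_j]$ we have $a=p+(1-t)v$ and $b=p-tv$. Hence $ta+(1-t)b=p$ and $a-b=v$. Since $j$ is never $k$, the positive and negative parts of $v$ are $\one_k$ and $\E[\one_j]$, and each has total mass one.
\end{proof}

Next we bound what a split costs. The following is a form of the known bound on Jensen--Shannon divergence by total variation distance \cite{Lin91,Aud14}.

\begin{lemma}\label{lem:cost}
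If $a,b\in\R_{\ge0}^n$, $t\in(0,1)$, and $p=ta+(1-t)b$, then
\[
h(p)-t\,h(a)-(1-t)\,h(b)\le t\log\frac1t\sum_i(a_i-b_i)_+ +(1-t)\log\frac1{1-t}\sum_i(b_i-a_i)_+ .
\]
\end{lemma}

\begin{proof}
Both sides are sums over coordinates, so we may take $n=1$. The case $a=b$ is trivial, and by symmetry we may assume $a>b$. The left side equals
\[
ta\log\frac ap+(1-t)b\log\frac bp
= t(a-b)\log\frac ap+b\Bigl(t\log\frac ap+(1-t)\log\frac bp\Bigr).
\]
The first term on the right is at most $t(a-b)\log\frac1t$, because $p\ge ta$. The second is absent if $b=0$, and otherwise it is at most $b\log\frac{ta+(1-t)b}{p}=0$ by concavity of the logarithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We use induction on $n$. If every coordinate of $p$ is $0$ or $1$, which includes the case $n=0$, then $h(p)=0\le\log|\cB_M|$. Otherwise choose $k$ with $t=p_k\in(0,1)$, and take $a,b$ from Lemma~\ref{lem:split}. Let $m_1$ be the number of bases containing $k$, and $m_0$ the number avoiding it.

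Dropping the $k$-th coordinate turns $a$ into a point of $\cP_{M/k}$ and $b$ into a point of $\cP_{M\setminus k}$, and changes neither $h(a)$ nor $h(b)$. By induction, $h(a)\le\log m_1$ and $h(b)\le\log m_0$. Lemma~\ref{lem:cost} and concavity of the logarithm now give
\[
h(p)\le t\log\frac{m_1}{t}+(1-t)\log\frac{m_0}{1-t}\le\log(m_1+m_0)=\log|\cB_M| .\qedhere
\]
\end{proof}

\begin{example}
Let $M$ be the partition matroid whose bases pick one element from each of $r$ blocks of size $s$, and let every $p_i$ be $1/s$. Then $h(p)=r\log s=\log|\cB_M|$, so the theorem is tight.
\end{example}

\begin{remark}\label{rem:swap}
The move in Lemma~\ref{lem:split} is one step of swap rounding \cite{CVZ09}, averaged over the pairs $(A,B)$. Theorem~\ref{thm:entropy} can also be deduced from the analysis of the complete rounding procedure. That analysis gives a distribution $\mu$ on bases with marginals $p$ whose coordinates are negatively correlated, in a sense that implies $\mu(B)\le\prod_{i\in B}p_i$. Taking logarithms and averaging yields $\cH(\mu)\ge h(p)$. We have not seen this consequence recorded, and the proof above does not rely on it.
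\end{remark}

\section{Counting Bases of a Matroid}\label{sec:one}

In this section we prove Theorem~\ref{thm:main}. As in \cite{AOV18}, the square root comes from the dual matroid. That bound can hold with equality, so we also take care of the numerical error in $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=|\cB_M|$, and let $p$ attain the maximum in \eqref{eq:program} for $\cB=\cB_M$. By Theorem~\ref{thm:entropy}, $h(p)\le\log m$. The dual $M^*$ also has $m$ bases and $1-p\in\cP_{M^*}$, so the same theorem gives $h(1-p)\le\log m$. By \eqref{eq:r} we have $h(1-p)\le r$ as well. Together with \eqref{eq:upper}, these bounds say that
\[
m\le e^\tau\le\min\{m^2,\ e^rm\}.
\]

Since $e^\tau\le2^n$, it takes only $n+O(1)$ bits of accuracy in $\tau$ to determine $e^\tau$ to within $1/4$. The algorithm computes such an approximation by Fact~\ref{fact:ellipsoid} and returns the nearest integer $\beta$, so that $|\beta-e^\tau|<1$. As $m$, $m^2$, and $\beta$ are integers, it follows that $m\le\beta\le m^2$. Finally, $\beta<e^rm+1\le(2e)^rm$ if $r\ge1$, while $\beta=m=1$ if $r=0$.
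\end{proof}

\section{Counting Common Bases of Two Matroids}\label{sec:two}

In this section we prove Theorem~\ref{thm:two}. Let $\cB=\cB_M\cap\cB_N$. If $\cB$ is empty, which we can test, or if $r=0$, we know the exact answer, so we exclude these cases. For $p\in\cP_\cB$, let $S(p)$ be the largest entropy of a distribution on $\cB$ with marginals $p$. The following bound takes the place of Theorem~\ref{thm:entropy}.

\begin{theorem}\label{thm:bethe}
For every $p\in\cP_\cB$, we have $S(p)\ge h(p)-h(1-p)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $p$ attain the maximum in \eqref{eq:program}. By \eqref{eq:upper}, Theorem~\ref{thm:bethe}, and \eqref{eq:r},
\[
\log|\cB|\le\tau\le S(p)+2h(1-p)\le\log|\cB|+2r .
\]
Using Facts~\ref{fact:edmonds} and~\ref{fact:ellipsoid}, we return a number $\beta$ with $e^\tau\le\beta\le2e^\tau$.
\end{proof}

\begin{remark}
For perfect matchings of a bipartite graph, Theorem~\ref{thm:bethe} is equivalent to the Bethe lower bound on the permanent, due to Schrijver \cite{Sch98} and Gurvits \cite{Gur11}. Anari and Oveis Gharan \cite{AO17} generalized that bound to pairs of real stable polynomials. We have not found it in the literature for arbitrary pairs of matroids.
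\end{remark}

It remains to prove Theorem~\ref{thm:bethe}. For a point $p$ of a polytope $\cP$, let $T(\cP,p)$ consist of the vectors $v$ such that $p+sv\in\cP$ whenever $|s|$ is small enough. This is the linear space parallel to the smallest face containing $p$. Matroids enter only through the next lemma. The partition in its proof is the familiar one describing a face of a base polytope; see, e.g., \cite[Lemma 2.6]{BLSX26}.

\begin{lemma}\label{lem:dim}
Let $p\in\cP_\cB$, and suppose that $U=\{i\mid 0<p_i<1\}$ is nonempty. Then
\[
\dim T(\cP_\cB,p)\ge1+\sum_{i\in U}(1-2p_i).
\]
\end{lemma}

\begin{proof}
Put $\rho=\sum_{i\in U}p_i$. Call $k,j\in U$ equivalent if $\one_k-\one_j\in T(\cP_M,p)$. Fix a distribution $\mu$ on $\cB_M$ with marginals $p$. We claim that every $B\in\supp(\mu)$ meets every equivalence class.

Indeed, let $k\in U\setminus B$. Choose $A\in\supp(\mu)$ containing $k$, and take $j\in B\setminus A$ from Fact~\ref{fact:exchange}. Then $j\in U$. Shifting a little probability from $B$ to $B-j+k$ moves $p$ in the direction $\one_k-\one_j$, and shifting it from $A$ to $A-k+j$ moves $p$ in the opposite direction. So $j$ is equivalent to $k$, which proves the claim.

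By the claim, the $p_i$ sum to at least one on each class, so there are at most $\rho$ classes. Let $W$ be the space of vectors supported on $U$ with sum zero. A vector in $W$ whose sum on each class is zero lies in $T(\cP_M,p)$, and one of these conditions follows from the others. Hence $W\cap T(\cP_M,p)$ has codimension at most $\rho-1$ in $W$. The same holds for $N$. By Fact~\ref{fact:edmonds}, $T(\cP_\cB,p)=T(\cP_M,p)\cap T(\cP_N,p)$, so its dimension is at least $(|U|-1)-2(\rho-1)=1+|U|-2\rho$.
\end{proof}

We also need some standard properties of maximum entropy distributions; see \cite{SV14}. For a nonempty family $\cF$ and $\theta\in\R^n$, let $L_\cF(\theta)=\log\sum_{B\in\cF}e^{\langle\theta,\one_B\rangle}$. If $\mu$ is a distribution on $\cF$ with marginals $p$, then by concavity of the logarithm
\begin{equation}\label{eq:gibbs}
\cH(\mu)+\langle\theta,p\rangle=\E_{B\sim\mu}\Bigl[\log\frac{e^{\langle\theta,\one_B\rangle}}{\mu(B)}\Bigr]\le L_\cF(\theta),
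\end{equation}
with equality when $\mu(B)\propto e^{\langle\theta,\one_B\rangle}$ on $\cF$.

\begin{lemma}\label{lem:maxent}
The function $S$ is lower semicontinuous on $\cP_\cB$. Moreover, let $p\in\cP_\cB$, and let $\cF\subseteq\cB$ be such that $\cP_\cF$ is the smallest face containing $p$. Then $S(p)$ is attained by a distribution of the form $\mu(B)\propto e^{\langle\theta,\one_B\rangle}$ on $\cF$.
\end{lemma}

\begin{proof}
Like entropy, $S$ is concave and nonnegative. Fix $\epsilon\in(0,1)$. If $q\in\cP_\cB$ is close enough to $p$, then $q'=p+(q-p)/\epsilon$ lies in $\cP_\cB$: it satisfies the defining inequalities that are tight at $p$ because $q$ does, and the finitely many others because it is near $p$. Since $q=(1-\epsilon)p+\epsilon q'$, we get $S(q)\ge(1-\epsilon)S(p)$. This proves the first assertion.

Every distribution on $\cB$ with marginals $p$ is supported in $\cF$. Some such distribution is positive on all of $\cF$, because $p$ is in the relative interior of $\cP_\cF$. As $x\log\frac1x$ has infinite slope at $0$, the maximizer $\mu$ is also positive on all of $\cF$. Lagrange multipliers for the linear constraints then show that $\log\mu(B)$ is an affine function of $\one_B$.
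\end{proof}

The rest is the argument of \cite{Ope26a}. We arrange it so that $\theta$ and $p$ vary separately, which lets us differentiate along straight lines.

\begin{proof}[Proof of Theorem~\ref{thm:bethe}]
Write $\Phi(q)=h(q)-h(1-q)$. By Lemma~\ref{lem:maxent}, $S-\Phi$ attains its minimum over $\cP_\cB$ at some point $p$. If $p$ is a $0/1$ vector, the minimum is $0$ and we are done. Suppose instead that $U=\{i\mid0<p_i<1\}$ is nonempty, and take $\cF,\theta,\mu$ from Lemma~\ref{lem:maxent}. For $\eta\in\R^n$ and $q\in\cP_\cF$, define
\[
D(\eta,q)=L_\cF(\eta)-\langle\eta,q\rangle-\Phi(q).
\]
Since $\cP_\cF$ is a face, every distribution on $\cB$ with marginals $q$ is supported in $\cF$. So \eqref{eq:gibbs} gives
\[
D(\eta,q)\ge S(q)-\Phi(q)\ge S(p)-\Phi(p)=D(\theta,p).
\]

The Hessian $C=\nabla^2L_\cF(\theta)$ is the covariance matrix of $\one_B$ under $\mu$; in particular $C_{ii}=p_i(1-p_i)$. Its kernel consists of the vectors $w$ for which $\langle w,\one_B\rangle$ is constant on $\cF$, so its image is $T(\cP_\cB,p)$. Thus $C=\sum_{\ell=1}^d\sigma_\ell v_\ell v_\ell^\intercal$, where $d=\dim T(\cP_\cB,p)$, the $\sigma_\ell$ are positive, and the $v_\ell$ form an orthonormal basis of $T(\cP_\cB,p)$.

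Let $(\sigma,v)$ be one of these $d$ eigenpairs. The function $s\mapsto D(\theta+sv,\,p+s\sigma v)$ is defined near $0$, and it is smooth there because $v$ vanishes outside $U$. It has a minimum at $0$, so its second derivative at $0$ is nonnegative:
\[
\sigma-2\sigma+\sigma^2\sum_{i\in U}\Bigl(\frac1{p_i}-\frac1{1-p_i}\Bigr)v_i^2\ge0,
\qquad\text{that is,}\qquad
1\le\sum_{i\in U}\frac{1-2p_i}{p_i(1-p_i)}\,\sigma v_i^2 .
\]
Summing over the $d$ eigenpairs gives
\[
d\le\sum_{i\in U}\frac{1-2p_i}{p_i(1-p_i)}\,C_{ii}=\sum_{i\in U}(1-2p_i),
\]
which contradicts Lemma~\ref{lem:dim}.
\end{proof}

\section{Weighted Counts of Common Bases}\label{sec:weighted}

Theorem~\ref{thm:bethe} holds at every point of the polytope, so weights only add a linear term to the program. We take them to be rational numbers written in binary. Real weights can first be rounded up to within a factor of two, which changes the count by a factor of at most $2^r$.

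\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
If $r=0$, return $1$. Otherwise remove the elements of weight zero from both matroids, and return $0$ if no common independent set of size $r$ remains. We may therefore assume that all weights are positive and that $\cB=\cB_M\cap\cB_N$ is nonempty. With $\theta_i=\log\lambda_i$, the logarithm of the weighted count is $L_\cB(\theta)$. Let
\[
\tau_\lambda=\max\{\langle\theta,p\rangle+h(p)+h(1-p)\mid p\in\cP_\cB\}.
\]
The equality case of \eqref{eq:gibbs} and Fact~\ref{fact:sub} give $L_\cB(\theta)\le\tau_\lambda$. Conversely, if $p$ attains the maximum, then Theorem~\ref{thm:bethe}, \eqref{eq:gibbs}, and \eqref{eq:r} give
\[
\tau_\lambda\le\langle\theta,p\rangle+S(p)+2h(1-p)\le L_\cB(\theta)+2r .
\]
Using Facts~\ref{fact:edmonds} and~\ref{fact:ellipsoid}, we return a number $\beta$ with $e^{\tau_\lambda}\le\beta\le2e^{\tau_\lambda}$.
\end{proof}

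\end{document}
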